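\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exple}[thm]{Example}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}

\title{Counting $k$-strong digraphs and $k$-extendable bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V. Liskovets, E. Wright and R. Robinson counted strongly connected digraphs in the 1970s. We count $k$-strong digraphs and $k$-extendable bipartite graphs for every fixed $k$, by means of a signed sum over cell trees. The resulting recurrences take polynomial time in the labelled case and time $\exp(O(\sqrt n))$ in the unlabelled case.
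\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A digraph is \emph{$k$-strong} if it has more than $k$ vertices and stays strongly connected whenever fewer than $k$ of them are deleted. For $k=1$, labelled digraphs of this kind were counted by V. Liskovets \cite{Lis70}, E. Wright \cite{Wri71} and R. Robinson \cite{Rob73}, who also treated the unlabelled case \cite{Rob77}. Robinson's method rests on the decomposition into strong components. It has been recast by \'E. de Panafieu and S. Dovgal in their article \cite{dPD19} and refined by K. Archer, I. Gessel, C. Graves and X. Liang in \cite{AGGL20}, always for $k=1$. For undirected graphs, decompositions along one or two vertices led T. Walsh to the enumeration of $3$-connected graphs \cite{Wal82}. For $k$-strong digraphs with $k\geq 2$ there are asymptotic results, such as those of I. Tomescu \cite{Tom01}, but to our knowledge the exact enumeration has remained open, even for $k=2$.

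The same question arises in matching theory. A connected bipartite graph with $n>k$ vertices on each side is \emph{$k$-extendable} if it has a matching with $k$ edges and every such matching is contained in a perfect matching. For $k=2$ these graphs are the \emph{braces}, the bipartite pieces of the tight cut decomposition of L. Lov\'asz \cite{Lov87}. W. McCuaig showed in \cite{McC01} how to generate them, but we know of no earlier way to count them without listing them.

In this article, we solve both problems for every $k$. Following H. Wilf \cite{Wil82}, we measure a counting formula by the time needed to evaluate it. Our main result is the following:

\begin{mainthm}
Fix $k\geq 1$. The following numbers can be computed in time polynomial in $n$:
\begin{itemize}
\item the number of $k$-strong digraphs on $\{1,\ldots,n\}$ with $m$ arcs,
\item the number of $k$-extendable bipartite graphs with $m$ edges on two given sides of cardinality $n$.
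\end{itemize}
The numbers of their isomorphism classes can be computed in time $\exp(O(\sqrt n))$, isomorphisms of bipartite graphs being required to preserve each side. All this remains true if the degrees (the in- and out-degrees for digraphs) must belong to a fixed finite or cofinite set.
\end{mainthm}

The recurrences are those of Proposition \ref{rec}. The constants in the exponents depend on $k$, and we make no attempt to optimize them. The bound $\exp(O(\sqrt n))$ has the same form as the cost of the classical formula for all unlabelled digraphs \cite{HP73}, which is a sum over the partitions of $n$.

A digraph can fail to be $k$-strong because of a set with few out-neighbours or because of a set with few in-neighbours, and sets of these two kinds can overlap without being nested. We therefore put them on the two sides of a bipartite graph. We prove that suitable families of such sets form a contractible complex, which gives a signed formula for the indicator function of the graphs to be counted. Each family is then encoded by a \emph{cell tree}: a rooted tree whose nodes hold sets of vertices of bounded size, in such a way that no edge of the graph joins two different branches.

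\medskip

Several ingredients are classical. Uncrossing arguments for vertex cuts of digraphs are due to Y. Hamidoune \cite{Ham77} and to A. Frank and T. Jord\'an \cite{FJ95}. Extreme sets come from the theory of edge-connectivity augmentation, see \cite{NGM97}. Alternating sums over nested families appear in the forest formula of W. Zimmermann \cite{Zim69}. Recording only how many objects there are of each type is a standard device, used for instance in first-order model counting \cite{BVGS15}.

\medskip

The article is organized as follows. In \S1, we define $k$-indecomposable bipartite graphs and prove the signed formula. In \S2, we introduce cell trees and use them to count these graphs. The labelled part of the theorem is deduced in \S3. In \S4, we take the action of the symmetric groups into account and obtain the unlabelled part.

Graphs and digraphs have no loops and no multiple edges, but two opposite arcs are allowed. A family of sets is \emph{laminar} if any two of its members are disjoint or nested. The integer $k\geq1$ is fixed throughout.

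\section{Description and structure of weak sets}

\subsection{From empty blocks to weak sets}

We consider a bipartite graph $G$ with two sides $R$ and $C$ of cardinality $n$, whose elements are called \emph{rows} and \emph{columns}. A \emph{one-sided set} is a non-empty subset of $R$ or of $C$. Two one-sided sets are \emph{adjacent} if an edge joins them.

\begin{defi}
An \emph{empty block} is a pair of non-empty sets $X\subseteq R$ and $Y\subseteq C$ which are not adjacent. The graph $G$ is \emph{$k$-indecomposable} if $|X|+|Y|\leq n-k$ for every empty block.
\end{defi}

We write $N(U)$ for the set of neighbours of $U$ and $d(U)=|N(U)|-|U|$ for its \emph{surplus}. For two sets on the same side, we have $N(U\cup V)=N(U)\cup N(V)$ and $N(U\cap V)\subseteq N(U)\cap N(V)$, whence:
\begin{equation}\label{submod}
d(U\cup V)+d(U\cap V)\leq d(U)+d(V).
\end{equation}

\begin{defi}
A one-sided set $U$ is \emph{weak} if $d(U)<k$ and $|U|+|N(U)|\leq n$.
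\end{defi}

A non-empty subset of a weak set is thus weak as soon as its surplus is less than $k$.

\begin{prop}\label{weak}
If a one-sided set $U$ satisfies $d(U)<k$ and $|N(U)|<n$, then there is a weak set of surplus at most $d(U)$. The graph $G$ is $k$-indecomposable if and only if it has no weak set.
\end{prop}

\begin{proof}
Let $V$ be the complement of $N(U)$ in its side. If $|U|\leq|V|$, then $U$ is weak. Otherwise, the inequality $|N(V)|\leq n-|U|$ gives $|V|+|N(V)|<n$ and $d(V)\leq n-|U|-|V|=d(U)$, so that $V$ is weak.

An empty block $(X,Y)$ with $|X|+|Y|>n-k$ satisfies $d(X)<k$ and $|N(X)|<n$, so it yields a weak set. Conversely, a weak set $U$ and the complement of $N(U)$ form an empty block with $n-d(U)>n-k$ vertices.
\end{proof}

\subsection{Extreme sets}

\begin{defi}
A one-sided set $U$ is \emph{extreme} if $d(V)>d(U)$ for every non-empty proper subset $V$ of $U$. It is \emph{large} if $|U|\geq k$, and \emph{small} otherwise.
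\end{defi}

Equation \eqref{submod} shows that, if $U$ is extreme and $V$ is a one-sided set which meets $U$ without containing it, then:
\begin{equation}\label{cross}
d(U\cup V)<d(V).
\end{equation}
Extreme sets on opposite sides are related by the next proposition.

\begin{prop}\label{opposite}
Let $U$ and $V$ be adjacent extreme sets with $|U|\leq|V|$.
\begin{enumerate}
\item We have $U\subseteq N(V)$ and $|N(U)\cap V|\geq|U|$.
\item If moreover $U$ is weak and large, then every large extreme set adjacent to $U$ meets $V$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $a=|N(U)\cap V|$ and $b=|N(V)\cap U|$, which are positive. The neighbours of $V\setminus N(U)$ lie in $N(V)\setminus U$, so the surplus of this set is at most $d(V)+a-b$. As $V$ is extreme, either $V\subseteq N(U)$ or $a>b$. In the same way, either $U\subseteq N(V)$ or $b>a$.

If $b>a$, then $|V|=a<b\leq|U|$, which is excluded. Hence $a\geq b$ and $U\subseteq N(V)$, so that $b=|U|$. This proves (1).

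Let $W$ be a large extreme set adjacent to $U$. Applying (1) to $U$ and $W$, in the order given by their cardinalities, we get $|N(U)\cap W|\geq\min(|U|,|W|)\geq k$. On the other hand, (1) gives $|N(U)\setminus V|\leq d(U)<k$. Therefore $W$ meets $V$.
\end{proof}

\subsection{The complex of coherent families}

The \emph{rank} of a one-sided set is $\rho(U)=2|U|+1$ if $U\subseteq R$ and $\rho(U)=2|U|$ if $U\subseteq C$. Sets on opposite sides have different ranks, and $\rho(U)\leq\rho(V)$ implies $|U|\leq|V|$.

\begin{defi}
A laminar family $\cF$ of weak sets is \emph{coherent} if the following holds for every triple $(U,V,W)$ of large members of $\cF$ such that $\rho(U)<\rho(V)$ and such that $V$ and $W$, possibly equal, are both adjacent to $U$:
\begin{equation}\label{coh}
U\subseteq N(V)\qquad\text{and}\qquad W\cap V\neq\emptyset.
\end{equation}
\end{defi}

A subfamily of a coherent family is coherent, so these families form a simplicial complex $K(G)$, whose vertices are the weak sets. By Proposition \ref{opposite}, every laminar family of extreme weak sets is coherent.

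\begin{exple}
Let $G$ be a hexagon, so that $n=3$. For $k=1$ there is no weak set. For $k=2$ the weak sets are the six singletons, and $K(G)$ is a simplex.
\end{exple}

\begin{thm}\label{contractible}
If $G$ is not $k$-indecomposable, then $K(G)$ is contractible.
\end{thm}

\begin{proof}
Deleting a vertex whose link is a cone does not change the homotopy type of a complex. We delete in this way the weak sets which are not extreme, by increasing rank.

Let $X$ be the next set to be deleted. Every remaining set of rank less than $\rho(X)$ is extreme. Among the non-empty subsets of $X$ of least surplus, choose one of least cardinality, $X_0$. It is weak and extreme, and hence different from $X$. Let $\cF$ be a face of the current complex containing $X$. We show that $\cF\cup\{X_0\}$ is coherent, so that the link of $X$ is a cone with apex $X_0$.

A member $U$ of $\cF$ which meets $X_0$ either contains $X$ or is a proper subset of $X$. In the second case it is extreme, and it is contained in $X_0$, since otherwise \eqref{cross} would give $d(U\cup X_0)<d(X_0)$. The family $\cF\cup\{X_0\}$ is thus laminar.

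It remains to check \eqref{coh} for the triples $(U,V,W)$ in which $X_0$ appears. The sets $X_0$ and $X$ are then large, and every set adjacent to $X_0$ is adjacent to $X$.
\begin{itemize}
\item Suppose that $U=X_0$. If $\rho(V)>\rho(X)$, we conclude by \eqref{coh} for the triple $(X,V,W)$ of $\cF$. Otherwise $V$ is extreme, and $X_0\subseteq N(V)$ by Proposition \ref{opposite}. If $\rho(W)<\rho(X)$, then $W$ is extreme and meets $V$ by the same proposition. If $\rho(W)>\rho(X)$, then $W$ meets $V$ by \eqref{coh} for $(X,W,V)$.

\item Suppose that $V=X_0$. Then $U$ is extreme, and $U\subseteq N(X_0)$ by Proposition \ref{opposite}. If $\rho(W)<\rho(X)$, then $W$ is extreme and meets $X_0$ by the same proposition. Otherwise $|W|\geq|X|$, and $W$ meets $X$ by \eqref{coh} for $(U,X,W)$. Hence $W$ contains $X$, and so meets $X_0$.

\item Suppose that $W=X_0$ and $V\neq X_0$. The triple $(U,V,X)$ shows that $U\subseteq N(V)$ and that $V$ meets $X$. If $V$ contains $X$, it meets $X_0$. Otherwise $V$ is a proper subset of $X$, so $V$ and $U$ are extreme and Proposition \ref{opposite} applies.
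\end{itemize}

We are left with the complex of all laminar families of extreme weak sets. By Proposition \ref{weak}, weak sets exist. Among those of least surplus, let $Z$ have least cardinality. It is extreme. Suppose that an extreme weak set $U$ meets $Z$ and is not contained in it. Then $d(U\cup Z)<d(Z)\leq d(U)$ by \eqref{cross}, and:
\begin{equation*}
|N(U\cup Z)|<|U|+|Z|+d(Z)\leq\frac{|U|+|N(U)|}{2}+\frac{|Z|+|N(Z)|}{2}\leq n.
\end{equation*}
Proposition \ref{weak} now gives a weak set of surplus less than $d(Z)$, which is absurd. The remaining complex is therefore a cone with apex $Z$.
\end{proof}

\begin{cor}\label{signed}
Let $\sigma$ be an automorphism of $G$ preserving each side. Then:
\begin{equation*}
\sum_{\cF}(-1)^{o(\cF)}=
\begin{cases}
1&\text{if $G$ is $k$-indecomposable},\\
0&\text{otherwise},
\end{cases}
\end{equation*}
where $\cF$ runs over the $\sigma$-invariant coherent families, including the empty one, and $o(\cF)$ is the number of orbits of $\sigma$ on $\cF$.
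\end{cor}

\begin{proof}
In the first case, only the empty family appears. In the second case, the augmented chain complex of $K(G)$ is exact, so the alternating sum of the traces of $\sigma$ on it is zero. An invariant face with $j$ vertices and $o$ orbits contributes $(-1)^{j-1}(-1)^{j-o}=-(-1)^o$ to this sum, and the other faces contribute nothing.
\end{proof}

\section{Counting $k$-indecomposable graphs using cell trees}

In this section, we sum Corollary \ref{signed} over all graphs, with $\sigma$ the identity.

\subsection{Cell trees}

A \emph{cell} is a one-sided set declared to be either \emph{plain} or \emph{marked}. A plain cell has exactly one vertex, and a marked cell has fewer than $k$ vertices.

\begin{defi}
A \emph{cell tree} consists of:
\begin{itemize}
\item a partition of $R\sqcup C$ into cells,
\item a rooted tree with unlabelled nodes, in which every node other than the root is given a side, row or column,
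\item and for every cell, a node which \emph{holds} it, this node being the root or a node of the same side as the cell.
\end{itemize}
\end{defi}

A node may hold no cell. A vertex is said to be held by the node which holds its cell. Two nodes are \emph{comparable} if they are equal or if one is an ancestor of the other. For a node $\nu$ other than the root, let $U_\nu$ be the set of vertices on the side of $\nu$ which are held by $\nu$ or by its descendants. We denote by $\nu^*$ the nearest ancestor of $\nu$ of the opposite side, if there is one.

\begin{defi}
The graph $G$ \emph{fits} a cell tree if:
\begin{enumerate}
\item[(F1)] every $U_\nu$ is weak and large, and $\rho(U_\nu)<\rho(U_\mu)$ whenever $\nu$ is a child of a node $\mu$ other than the root;
\item[(F2)] the two ends of every edge are held by comparable nodes;
\item[(F3)] if $\nu^*$ exists, then every vertex held by $\nu$ has a neighbour held by $\nu^*$ or by a descendant of $\nu$.
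\end{enumerate}
\end{defi}

\begin{prop}\label{bijection}
The coherent families of $G$ are in bijection with the cell trees that $G$ fits, endowed for every marked cell $A$ with a laminar family $\cL_A$ of weak subsets of $A$ such that $A\in\cL_A$. The family corresponding to such a tree consists of the sets $U_\nu$, which are distinct, and of the members of the $\cL_A$.
\end{prop}

\begin{proof}
Let $\cF$ be coherent. For large members, write $U\prec V$ if $\rho(U)<\rho(V)$ and $U$ is contained in $V$ or adjacent to $V$. This relation is transitive. Indeed, let $U\prec V\prec W$.
\begin{itemize}
\item If $V\subseteq W$, then $U\prec W$ is immediate.
\item If $V$ is adjacent to $W$ and $U\subseteq V$, then $U\subseteq N(W)$ by \eqref{coh}.
\item If $V$ is adjacent to both, then $U$ meets $W$ by \eqref{coh}, so $U\subseteq W$.
\end{itemize}
Moreover, two members $V$ and $W$ above the same member $U$ are comparable. If both contain $U$, they are nested. If both are adjacent to $U$, they meet by \eqref{coh} and are nested again. If one contains $U$ and the other is adjacent to $U$, they are adjacent.

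Adding a root above all large members thus gives a rooted tree. The marked cells are the maximal small members of $\cF$, the family $\cL_A$ consists of the members contained in $A$, and the remaining vertices form plain cells. A cell is held by the smallest large member containing it, or by the root if there is none. A cell which meets a large member is contained in it, so $U_\nu$ is the member $\nu$ itself. Conditions (F1) and (F2) follow from the definition of $\prec$. By \eqref{coh}, a vertex held by $\nu$ has a neighbour in $U_{\nu^*}$. This neighbour is held by $\nu^*$ or by a descendant of $\nu^*$ of the same side, and this node is comparable with $\nu$. It is therefore $\nu^*$ or a descendant of $\nu$, which proves (F3).

Conversely, let $G$ fit a cell tree. For two distinct nodes of the same side, the sets $U_\nu$ and $U_\mu$ are strictly nested if the nodes are comparable, and disjoint otherwise. Every $U_\nu$ is a union of cells, so the family of the statement is laminar. Let now $\nu$ and $\mu$ have opposite sides. If they are not comparable, then $U_\nu$ and $U_\mu$ are not adjacent, by (F2). If $\mu$ is an ancestor of $\nu$, then (F3), applied to the nodes holding the vertices of $U_\nu$, gives $U_\nu\subseteq N(U_\mu)$. Hence $\prec$ is the order of the tree, and the first part of \eqref{coh} holds. For the second part, the node of $W$ is comparable with that of $U$, hence with its ancestor, the node of $V$. So $W$ and $V$ are nested.

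The two constructions are inverse to each other.
\end{proof}

\subsection{Profiles and weights}

To treat digraphs and bipartite graphs together, we colour every edge red or black. Colours play no part in the previous definitions. We fix an integer $q\geq 2k$ and a set $\Gamma\subseteq\mathbb N^2$ such that the membership of $(i,j)$ only depends on $\min(i,q)$ and $\min(j,q)$. A vertex is \emph{allowed} if the pair formed by its red and black degrees is in $\Gamma$. Our aim is to compute:
\begin{equation*}
Z_n(y)=\sum_G y^{e(G)},
\end{equation*}
where $G$ runs over the coloured $k$-indecomposable graphs on $R\sqcup C$ whose vertices are all allowed, and $e(G)$ is the number of edges.

\begin{defi}
Let $A$ be a cell and $E$ a set of coloured edges. The \emph{pattern} of a vertex $v$ of the opposite side is the map $A\to\{\text{none},\text{red},\text{black}\}$ describing the edges of $E$ between $v$ and $A$. The \emph{profile} of $E$ on $A$ gives, for every pattern with at least one edge, the minimum of $q$ and the number of vertices having this pattern.
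\end{defi}

Listing the vertices of each cell in increasing order, we regard all profiles as elements of a finite set which does not depend on $n$. Profiles on $A$ are added coordinatewise, the result being truncated at $q$. If two sets of edges join $A$ to disjoint sets of vertices, the profile of their union is the sum of their profiles.

Let $t$ be the profile on $A$ of all the edges of $G$. We put $\omega(A,t)=0$ if some vertex of $A$ is not allowed. Otherwise, we put $\omega(A,t)=1$ if $A$ is plain, and
\begin{equation*}
\omega(A,t)=\sum_{\cL_A}(-1)^{|\cL_A|}
\end{equation*}
if $A$ is marked, with $\cL_A$ as in Proposition \ref{bijection}. For given $n$, this weight does only depend on $A$ and $t$. Indeed, $t$ determines the degrees truncated at $q$, and it tells whether $A$ has at least $2k-1$ neighbours. If so, a marked cell $A$ is not weak and the sum is empty. If not, no truncation has occurred, and $t$ determines $|N(U)|$ for every $U\subseteq A$.

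Corollary \ref{signed} and Proposition \ref{bijection} give:
\begin{equation}\label{Zsum}
Z_n(y)=\sum_{(G,H)}y^{e(G)}(-1)^{s(H)}\prod_{A}\omega(A,t_A),
\end{equation}
where $G$ runs over all coloured graphs and $H$ over the cell trees that $G$ fits. Here $s(H)$ is the number of nodes other than the root, and $t_A$ is the profile of $G$ on the cell $A$.

\begin{exple}
For $k=2$ and $n\geq3$, every cell is a single vertex. For an allowed vertex, the weights of the plain cell and of the marked cell add up to $1$ if its degree is at least three, and to $0$ otherwise. Formula \eqref{Zsum} then expresses braces in terms of graphs of minimum degree at least three.
\end{exple}

\subsection{Recurrence relations}

A subtree only interacts with the cells held by its ancestors. We record these cells as follows.

\begin{defi}
An \emph{environment} is a family $\cA$ of disjoint cells together with, for each side, a \emph{near family}. This is either undefined or a subfamily, possibly empty, of the cells of this side.

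A \emph{forest over $\cA$} is built on a set of \emph{new} rows and columns, disjoint from the cells of $\cA$. It consists of a rooted forest whose nodes all have a side, a partition of the new vertices into cells, each held by a node of its side, and a set of coloured edges, each having at least one new end. We require (F1) for all nodes, (F2) for the edges with two new ends, (F3), and:
\begin{enumerate}
\item[(F4)] if $\nu^*$ does not exist and the near family of the side opposite to $\nu$ is defined, then every vertex held by $\nu$ has a neighbour which is new or belongs to a near cell.
\end{enumerate}
\end{defi}

Weak sets are always defined with the same integer $n$, and we only consider situations with at most $n$ rows and $n$ columns in all. The \emph{weight} of a forest with $e$ edges and $s$ nodes is $y^e(-1)^s$, multiplied by the weights $\omega$ of its new cells.

A \emph{profile vector} $t=(t_A)_{A\in\cA}$ is the choice of a profile on each cell. It \emph{touches} a vertex of $A$ if some pattern counted by $t_A$ has an edge at this vertex. We consider the following functions of $t$, with values in $\mathbb Z[y]$.
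\begin{itemize}
\item $F_{r,c,h}(\cA;t)$ is the total weight of the forests over $\cA$ on $r$ given new rows and $c$ given new columns, whose edges have profile vector $t$ on $\cA$, and such that $\rho(U_\nu)<h$ for every node.
\item $T^{\row}_{r,c}(\cA;t)$ is the same sum, without the bound $h$, for the forests made of one tree whose top node is a row node. This node has rank $2r+1$. We define $T^{\col}_{r,c}$ similarly, with a top node of rank $2c$.
\item Given two families $\cB$ and $\cB'$ of cells on opposite sides, $J(\cB,\cB';t)$ is the sum of $y^{|E|}$ over the sets $E$ of coloured edges between these families with profile vector $t$. If $t$ is defined on further cells, it must vanish on them.
\end{itemize}
We write $(f*g)(t)=\sum_{t'+t''=t}f(t')g(t'')$, and $[P]$ for $1$ or $0$ according to whether $P$ is true or false.

\begin{prop}\label{rec}
These functions satisfy the following relations.

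\emph{(1)} The function $J$ is symmetric in its two families, and:
\begin{equation}\label{recJ}
J(\cB_1\sqcup\cB_2,\cB')=J(\cB_1,\cB')*J(\cB_2,\cB').
\end{equation}

\emph{(2)} We have $F_{0,0,h}(\cA;t)=[t=0]$ and, over any environment:
\begin{multline}\label{recF}
(r+c)F_{r,c,h}=\sum_{i+j\geq1}(i+j)\binom ri\binom cj\\
\times\Bigl([2i+1<h]\,T^{\row}_{i,j}+[2j<h]\,T^{\col}_{i,j}\Bigr)*F_{r-i,c-j,h}.
\end{multline}

\emph{(3)} Let $p$ be the sum of $c$ and the number of columns of $\cA$ touched by $t$. Then $T^{\row}_{r,c}(\cA;t)=0$ unless $r\geq k$, $p-r<k$ and $p+r\leq n$, in which case:
\begin{multline}\label{recT}
T^{\row}_{r,c}(\cA;t)=-\sum_{\cB}\ \sum_{t^1,t^2,t^3}J(\cB,\cN;t^1)\,J(\cB,\cN';t^2)\\
\times F_{r-b,c,2r+1}(\cA^+;t^3)\prod_{B\in\cB}\omega(B,t^1_B+t^2_B+t^3_B).
\end{multline}
In this formula:
\begin{itemize}
\item $\cB$ runs over the families of disjoint cells made of new rows, and $b$ is the number of rows that it covers;
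\item $\cN$ is the near family of columns of $\cA$, taken to be empty if it is undefined, and $\cN'$ consists of the other cells of columns;
\item $\cA^+$ is $\cA\sqcup\cB$, with $\cB$ as near family of rows and with the near family of columns unchanged;
\item $t^1,t^2,t^3$ are profile vectors on $\cA^+$ whose sum restricts to $t$ on $\cA$. If the near family of columns is defined, $t^1+t^3$ must touch every vertex covered by $\cB$.
\end{itemize}
The formula for $T^{\col}_{r,c}$ is obtained by exchanging rows and columns, with $2c$ in place of $2r+1$.

\emph{(4)} We have:
\begin{multline}\label{recZ}
Z_n(y)=\sum_{\cB,\cB'}\ \sum_{t^1,t^2}J(\cB,\cB';t^1)\,F_{n-b,n-b',2n+2}(\cB\sqcup\cB';t^2)\\
\times\prod_{B\in\cB\sqcup\cB'}\omega(B,t^1_B+t^2_B),
\end{multline}
where $\cB$ and $\cB'$ run over the families of disjoint cells in $R$ and in $C$, covering $b$ and $b'$ vertices, and both near families are undefined.
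\end{prop}

\begin{proof}
In each relation, we split a set of edges into parts which join any given cell to disjoint sets of vertices, so that profiles add up.
\begin{itemize}
\item The first relation separates the edges at $\cB_1$ from the edges at $\cB_2$.

\item For the second one, we distinguish a new vertex and separate the tree which holds it from the other trees. No edge joins different trees, by (F2), and all the other conditions bear on each tree separately.

\item For the third one, let $\nu$ be the top node and $\cB$ the family of cells that it holds. The edges split into those between $\cB$ and $\cN$, those between $\cB$ and $\cN'$, and those with an end held by a descendant of $\nu$. We claim that the conditions on the descendants say exactly that they form, with the last set of edges, a forest over $\cA^+$ with ranks less than $2r+1$.

Only one of them changes its form, namely (F3) for a column node $\mu$ with $\mu^*=\nu$. It asks for a neighbour held by $\nu$ or by a descendant of $\mu$. As there is no row node between $\mu$ and $\nu$, Condition (F2) shows that this is (F4) over $\cA^+$.

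Let us turn to the conditions on $\nu$. The set $U_\nu$ consists of the $r$ new rows. By (F3), each new column has a neighbour among them, so $|N(U_\nu)|=p$. The three inequalities thus say that $U_\nu$ is large and weak. Condition (F4) for $\nu$ is the condition on $t^1+t^3$. Finally, the sign and the product are the contributions of $\nu$ and its cells to the weight.

\item The last relation is obtained from \eqref{Zsum} by removing the root, which holds the cells of $\cB\sqcup\cB'$. \qedhere
\end{itemize}
\end{proof}

\subsection{Enumeration of $k$-indecomposable graphs}

\begin{thm}\label{labelled}
For fixed $k$ and $\Gamma$, the polynomial $Z_n(y)$ can be computed in time polynomial in $n$.
\end{thm}

\begin{proof}
The relations determine all the functions. Equation \eqref{recJ} reduces $J$ to the case of at most one cell on each side, where there are boundedly many sets of edges. Equations \eqref{recF} and \eqref{recT} express $F_{r,c,h}$ through values with a smaller $h$, or with the same $h$ and a smaller $r+c$.

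The \emph{kind} of a cell consists of its side, its cardinality, whether it is marked and whether it is near. The \emph{census} of a family of cells with a profile vector gives the number of cells for each kind and each profile. By relabelling the vertices, we see that $F$, $T$ and $J$ only depend on their indices, on the census, and on which near families are defined. There are at most $2n$ cells, and the number of kinds and profiles does not depend on $n$. Hence there are only $n^{O(1)}$ values to compute.

Each of them is a sum of $n^{O(1)}$ terms, once equal terms are collected. In a sum over at most three profile vectors, the summand and the constraints only depend on the number of cells having each kind, each prescribed profile and each triple of new profiles. The number of choices realizing these numbers is a product of multinomial coefficients. In a sum over $\cB$, the summand only depends on the number $a_\kappa$ of cells of each kind $\kappa$. If $|\kappa|$ is the cardinality of these cells, the number of such families among $r$ rows is:
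\begin{equation*}
\frac{r!}{(r-b)!\,\prod_\kappa a_\kappa!\,(|\kappa|!)^{a_\kappa}},\qquad\text{where } b=\sum_\kappa|\kappa|\,a_\kappa.
\end{equation*}

Finally, the sets $U_\nu$ form a laminar family, so a forest has at most $4n$ nodes, and the weights $\omega$ are bounded. All the polynomials involved therefore have degree $O(n^2)$ and coefficients bounded by $2^{O(n^2)}$.
\end{proof}

\section{Two cases of $k$-indecomposable graphs}

We now suppose that $n>k$, and we fix a finite or cofinite set $\Delta\subseteq\mathbb N$ of degrees. The choice $\Delta=\mathbb N$ imposes no condition.

\subsection{$k$-strong digraphs}

To a digraph $D$ on $\{1,\ldots,n\}$, we associate the bipartite graph $G_D$ with a red edge between row $i$ and column $i$ for every $i$, and a black edge between row $i$ and column $j$ for every arc from $i$ to $j$. The following equivalence is well known.

\begin{prop}
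The digraph $D$ is $k$-strong if and only if $G_D$ is $k$-indecomposable.
\end{prop}

\begin{proof}
An empty block of $G_D$ is a pair of disjoint non-empty sets of vertices $X$ and $Y$ with no arc from $X$ to $Y$. Deleting a set $S$ of fewer than $k$ vertices destroys strong connectivity exactly when its complement is the union of such a pair. The inequality $|S|<k$ then reads $|X|+|Y|>n-k$.
\end{proof}

\begin{cor}\label{digraphs}
Take $\Gamma=\{1\}\times\Delta$. The number of labelled $k$-strong digraphs with $n$ vertices, $m$ arcs and all in- and out-degrees in $\Delta$ is the coefficient of $y^{n+m}$ in $Z_n(y)/n!$. Their isomorphism classes correspond to the orbits of $\mathfrak S_n\times\mathfrak S_n$ on the graphs with $n+m$ edges counted by $Z_n$.
\end{cor}

\begin{proof}
The red edges form a perfect matching, which exactly one permutation of the columns sends to the diagonal. A pair of permutations preserves the diagonal if and only if they are equal.
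\end{proof}

\subsection{$k$-extendable bipartite graphs}

M. Plummer proved in \cite{Plu86} that a connected bipartite graph with sides $R$ and $C$ of cardinality $n>k$ is $k$-extendable if and only if $d(X)\geq k$ for every non-empty $X\subseteq R$ with $|X|\leq n-k$.

\begin{cor}\label{braces}
Take $\Gamma=\{0\}\times\Delta$. The graphs counted by $Z_n$ are the $k$-extendable bipartite graphs on $R\sqcup C$ with all degrees in $\Delta$.
\end{cor}

\begin{proof}
If $d(X)<k$ and $1\leq|X|\leq n-k$, then $(X,C\setminus N(X))$ is an empty block with more than $n-k$ vertices. Conversely, in such a block $(X,Y)$ we may shrink $X$ until $|X|\leq n-k$ while keeping $|X|+|Y|>n-k$, and then $d(X)<k$. Plummer's condition is thus equivalent to $k$-indecomposability.

It remains to see that a $k$-indecomposable graph is connected. It has no isolated vertex. If it were disconnected, its $2n$ vertices would therefore be partitioned into two empty blocks, one of which would have at least $n$ vertices.
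\end{proof}

With Theorem \ref{labelled}, these two corollaries prove the labelled part of the main theorem.

\section{Generalization: unlabelled graphs}

Let $\sigma$ be a permutation of $R\sqcup C$ preserving each side, and let $Z^\sigma(y)$ be the part of $Z_n(y)$ coming from $\sigma$-invariant coloured graphs. It only depends on the cycle types $\lambda$ and $\mu$ of $\sigma$ on the two sides. By Burnside's lemma, the orbits of $\mathfrak S_n\times\mathfrak S_n$ are counted by:
\begin{equation}\label{burnside}
\sum_{\lambda,\mu\vdash n}\frac{Z^{\sigma}(y)}{z_\lambda z_\mu},
\end{equation}
where $z_\lambda$ is the order of the centralizer of a permutation of type $\lambda$. This sum has $\exp(O(\sqrt n))$ terms.

\subsection{Invariant cell trees}

The bijection of Proposition \ref{bijection} commutes with $\sigma$. By Corollary \ref{signed}, the polynomial $Z^\sigma$ is thus given by \eqref{Zsum} with the following changes.
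\begin{itemize}
\item The pair $(G,H)$ is $\sigma$-invariant, and $s(H)$ counts orbits of nodes.
\item The product has one factor for each orbit of cells. If the orbit of a marked cell $A$ has length $m$, the sum defining this factor runs over the families $\cL_A$ invariant under the \emph{return map} $\pi=\sigma^m|_A$, with one sign for each orbit of $\pi$ on $\cL_A$. It only depends on the profile and on $\pi$.
\end{itemize}

We define $F^\sigma$, $T^\sigma$ and $J^\sigma$ with the same changes. Here $\sigma$ permutes the vertices involved, and preserves the sides, the environment and the profile vector.

The proofs of \eqref{recT} and \eqref{recZ} remain valid, with sums over invariant families and invariant profile vectors, and products over orbits. So does the proof of \eqref{recJ} when $\cB_1$ and $\cB_2$ are invariant. Only \eqref{recF} has to be modified, because $\sigma$ can permute the trees of a forest. In the next statement, we index the functions by their set of new vertices, and $T_{S,h}$ is the sum of those of $T^{\row}_S$ and $T^{\col}_S$ whose top node has rank less than $h$.

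\begin{prop}
For a non-empty invariant set $P$ of new vertices, we have:
\begin{equation}\label{recFs}
|P|\,F^\sigma_{P,h}=\sum_{\ell\geq1}\sum_S|S|\ \widetilde T_{S,\ell,h}*F^\sigma_{P\setminus\bar S,h}.
\end{equation}
Here $S$ runs over the non-empty subsets of $P$ such that $\sigma^\ell S=S$ and $S,\sigma S,\ldots,\sigma^{\ell-1}S$ are disjoint, $\bar S$ is the union of these sets, and:
\begin{equation}\label{norm}
\widetilde T_{S,\ell,h}(\cA;t)=\sum_u T^{\sigma^\ell}_{S,h}(\cA;u)\Big|_{y\mapsto y^\ell},
\end{equation}
the sum being over the $\sigma^\ell$-invariant profile vectors $u$ such that $u+\sigma u+\cdots+\sigma^{\ell-1}u=t$.
\end{prop}

\begin{proof}
We distinguish a new vertex. Let $S$ be the set of new vertices of its tree, and $\ell$ the length of the orbit of this tree. The orbit is determined by the tree, which can be any $\sigma^\ell$-invariant tree on $S$ with ranks less than $h$. The orbits of $\sigma$ on the nodes and cells of the $\ell$ trees correspond to the orbits of $\sigma^\ell$ on those of the first one, with the same return maps. The number of edges is multiplied by $\ell$, and the profile vectors of the $\ell$ trees add up. The other trees form an invariant forest on $P\setminus\bar S$.
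\end{proof}

\subsection{Enumeration of the orbits}

\begin{thm}\label{unlabelled}
For fixed $k$ and $\Gamma$, the polynomial \eqref{burnside} can be computed in time $\exp(O(\sqrt n))$.
\end{thm}

\begin{proof}
Up to isomorphism, an orbit of cells with an invariant profile vector is determined by its length $m$ and by the isomorphism class $\theta$ of one of its cells, taken with its kind, its profile and its return map. The number of classes $\theta$ does not depend on $n$. The \emph{cyclic census} gives the number $a_{m,\theta}$ of orbits for each pair $(m,\theta)$. It is a partition of an integer at most $2n$ into parts of boundedly many colours, so there are $\exp(O(\sqrt n))$ cyclic censuses.

The functions $F^\sigma$, $T^\sigma$ and $J^\sigma$ only depend on the cyclic census, on the cycle types of $\sigma$ on the new rows and columns, on $h$, and on which near families are defined. We compute them for all these data, in the same order as in Theorem \ref{labelled}. The bounds on degrees and coefficients are unchanged. It remains to evaluate each sum in time $\exp(O(\sqrt n))$.
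\begin{itemize}
\item Consider a sum over invariant families $\cB$ or over invariant profile vectors. It runs over the ways of adding a structure to a given one, and the summand only depends on the isomorphism class of the result. This class is described by cycle types and by a cyclic census with boundedly many profiles on each cell. The choices leading to a given class form one orbit under the automorphism group of the initial structure. Their number is thus the quotient of the orders of the two automorphism groups. These orders are products of factors $z_\lambda$, for the vertices outside the cells, and of
\begin{equation*}
\prod_{m,\theta}a_{m,\theta}!\,(m\,z_\theta)^{a_{m,\theta}},
\end{equation*}
where $z_\theta$ is the number of permutations of a cell of class $\theta$ which preserve its profiles and commute with its return map.

\item A set $S$ in \eqref{recFs} is obtained by choosing some cycles of $\sigma$ of length divisible by $\ell$, and in each of them one of the $\ell$ orbits of $\sigma^\ell$. The summand only depends on the cycle types of $\sigma$ on $\bar S$, and the number of sets $S$ for given types is a product of binomial coefficients and a power of $\ell$.

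\item In \eqref{norm}, consider an orbit of cells of length $m$, one of its cells $A$, and the return map $\pi$ of $A$. Put $g=\gcd(m,\ell)$. Under $\sigma^\ell$, this orbit splits into the orbits of $A,\sigma A,\ldots,\sigma^{g-1}A$, which have length $m/g$. On it, the vector $u$ is given by the $g$ profiles $u_i=\sigma^{-i}u_{\sigma^iA}$ on $A$, which are arbitrary $\pi^{\ell/g}$-invariant profiles. The integers $i+jm$ with $0\leq i<g$ and $0\leq j<\ell/g$ represent each residue modulo $\ell$ once. The constraint on this orbit therefore reads:
\begin{equation*}
t_A=\sum_{i=0}^{g-1}\ \sum_{j=0}^{\ell/g-1}\pi^ju_i.
\end{equation*}
Both this constraint and the contribution of the orbit to the cyclic census of $(\cA,u,\sigma^\ell)$ only depend on the number of times each profile occurs among the $u_i$. This leaves $n^{O(1)}$ cases, with multinomial multiplicities. We treat the orbits one after the other, keeping for each partial cyclic census the number of ways to reach it.

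\item Equation \eqref{recJ} reduces $J^\sigma$ to the case of one orbit of cells on each side, of lengths $m$ and $m'$. The pairs of cells then form $\gcd(m,m')$ orbits. An invariant set of edges is given by choosing, for one pair in each orbit, a set of edges invariant under $\sigma^{\operatorname{lcm}(m,m')}$, and there are boundedly many choices for each pair. The contributions of the orbits to the profile vector add up, and this vector is determined by its values on two cells. Treating the orbits one after the other thus takes polynomial time. \qedhere
\end{itemize}
\end{proof}

With Corollaries \ref{digraphs} and \ref{braces}, this completes the proof of the main theorem.

\begin{thebibliography}{AGGL20}

\bibitem[AGGL20]{AGGL20}
Kassie Archer, Ira~M. Gessel, Christina Graves, and Xuming Liang.
\newblock Counting acyclic and strong digraphs by descents.
\newblock {\em Discrete Math.}, 343:112041, 2020.

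\bibitem[BVGS15]{BVGS15}
Paul Beame, Guy Van~den Broeck, Eric Gribkoff, and Dan Suciu.
\newblock Symmetric weighted first-order model counting.
\newblock In {\em Proceedings of PODS 2015}, pages 313--328. ACM, 2015.

\bibitem[dPD19]{dPD19}
\'Elie de~Panafieu and Sergey Dovgal.
\newblock Symbolic method and directed graph enumeration.
\newblock arXiv:1903.09454, 2019.

\bibitem[FJ95]{FJ95}
Andr\'as Frank and Tibor Jord\'an.
\newblock Minimal edge-coverings of pairs of sets.
\newblock {\em J. Combin. Theory Ser. B}, 65:73--110, 1995.

\bibitem[Ham77]{Ham77}
Yahya~Ould Hamidoune.
\newblock Sur les atomes d'un graphe orient\'e.
\newblock {\em C. R. Acad. Sci. Paris S\'er. A}, 284:1253--1256, 1977.

\bibitem[HP73]{HP73}
Frank Harary and Edgar~M. Palmer.
\newblock {\em Graphical Enumeration}.
\newblock Academic Press, New York, 1973.

\bibitem[Lis70]{Lis70}
Valery~A. Liskovets.
\newblock The number of strongly connected directed graphs.
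\newblock {\em Math. Notes}, 8:877--882, 1970.

\bibitem[Lov87]{Lov87}
L\'aszl\'o Lov\'asz.
\newblock Matching structure and the matching lattice.
\newblock {\em J. Combin. Theory Ser. B}, 43:187--222, 1987.

\bibitem[McC01]{McC01}
William McCuaig.
\newblock Brace generation.
\newblock {\em J. Graph Theory}, 38:124--169, 2001.

\bibitem[NGM97]{NGM97}
Dalit Naor, Dan Gusfield, and Charles Martel.
\newblock A fast algorithm for optimally increasing the edge connectivity.
\newblock {\em SIAM J. Comput.}, 26:1139--1165, 1997.

\bibitem[Plu86]{Plu86}
Michael~D. Plummer.
\newblock Matching extension in bipartite graphs.
\newblock {\em Congr. Numer.}, 54:245--258, 1986.

\bibitem[Rob73]{Rob73}
Robert~W. Robinson.
\newblock Counting labeled acyclic digraphs.
\newblock In {\em New Directions in the Theory of Graphs}, pages 239--273. Academic Press, New York, 1973.

\bibitem[Rob77]{Rob77}
Robert~W. Robinson.
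\newblock Counting strong digraphs.
\newblock {\em J. Graph Theory}, 1:189--190, 1977.

\bibitem[Tom01]{Tom01}
Ioan Tomescu.
\newblock The number of $h$-strongly connected digraphs with small diameter.
\newblock {\em Australas. J. Combin.}, 24, 2001.

\bibitem[Wal82]{Wal82}
Timothy R.~S. Walsh.
\newblock Counting labelled three-connected and homeomorphically irreducible two-connected graphs.
\newblock {\em J. Combin. Theory Ser. B}, 32:1--11, 1982.

\bibitem[Wil82]{Wil82}
Herbert~S. Wilf.
\newblock What is an answer?
\newblock {\em Amer. Math. Monthly}, 89:289--292, 1982.

\bibitem[Wri71]{Wri71}
Edward~M. Wright.
\newblock The number of strong digraphs.
\newblock {\em Bull. London Math. Soc.}, 3:348--350, 1971.

\bibitem[Zim69]{Zim69}
Wolfhart Zimmermann.
\newblock Convergence of Bogoliubov's method of renormalization in momentum space.
\newblock {\em Comm. Math. Phys.}, 15:208--234, 1969.

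\end{thebibliography}

\end{document}
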